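# Auto-Regressive Approximations to Non-stationary Time Series: A Necessary and Sufficient Condition, with Long Memory and Forecasting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary time series is a limit of autoregressions driven by its own innovations exactly when it has a spectral density with integrable logarithm. For non-stationary series only sufficient conditions have been available, and they require short memory and a uniformly positive definite covariance. We show that a non-degenerate series with bounded variances has such an approximation, on average over time, if and only if its covariance matrix and the logarithm of that matrix are both limits of bounded band matrices in normalized trace norm. When past and future meet at a positive angle, we also characterize approximation uniformly in time. For causal locally stationary series that are uniformly positive definite or minimum phase, we prove uniform approximation and Kolmogorov's prediction error formula with no assumption on the strength of dependence. Without these hypotheses the formula can fail, even for a smooth MA(1) model. An application to forecasting is given.

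## 1. Introduction

The prediction theory of Kolmogorov and Wiener rests on an equivalence. A nonzero stationary time series is purely non-deterministic exactly when it has a spectral density $f$ with $\log f$ integrable [17, 3]. Its innovations can then be recovered by auto-regressive (AR) filters of growing order, and the series can be rebuilt from those innovations. The one-step prediction error variance is the geometric mean of $f$. No decay rate is imposed on the covariances, so long memory and spectral zeros are included. To our knowledge, no counterpart of this equivalence has been available for general non-stationary series.

The known results give sufficient conditions. Ding and Zhou [8] obtained AR approximations for series that are uniformly positive definite in covariance (UPDC) and whose covariances decay like $|i-j|^{-\tau}$. Their error bounds vanish when $\tau>3/2$, or when $\tau>2$ if the AR coefficients are to be smooth in time. Krampe and Subba Rao [18] gave multivariate AR($\infty$) representations for $\tau>1$. Ding, Qian and Wang [7] recently treated multivariate locally stationary series with geometrically decaying dependence. Such results rest on off-diagonal decay of inverse matrices, and the operator-theoretic theorems of that kind [12, 16, 19] also need summable decay and a bounded inverse. For locally stationary series, Kolmogorov's formula is due to Dahlhaus [4], with local spectral densities bounded above and away from zero; see also [20]. Long memory is well understood under stationarity [15].

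Our first goal is to find the non-stationary equivalence. Let $\Gamma_n$ be the covariance matrix of the sample. We prove that AR approximation holds on average over time **if and only if both $\Gamma_n$ and $\log\Gamma_n$ can be approximated by bounded band matrices in normalized trace norm** (Theorem 2.4). These two requirements replace $f\in L^1$ and $\log f\in L^1$. The theorem assumes no smoothness in time, no decay rate and no uniform eigenvalue bound.

Our second goal is approximation at every time point. If past and future meet at a positive angle, this holds if and only if the remote past is uniformly useless for linear prediction (Theorem 2.8). That setting contains the one of [8], as well as arbitrary time-varying transformations of fractional noise. UPDC cannot replace the angle condition (Proposition 2.9).

For locally stationary series with a physical representation, we show that the short-memory assumption can be deleted. UPDC alone gives uniform approximation and Kolmogorov's formula, with an explicit error (Theorem 3.2). A minimum phase condition can replace UPDC (Theorem 3.3). Some hypothesis is needed: two smooth MA(1) series can have the same local spectral density and different limiting prediction errors (Proposition 3.4).

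The proofs compare determinants and projections, and use no entrywise bound on an inverse matrix. Several ingredients have precedents. Approximation by structured matrices in a normalized norm is the basis of locally Toeplitz theory [11]. Viewing triangular matrices as a non-commutative Hardy space goes back to Arveson [1]. Our AR process is the maximum entropy band extension of [10]. Bounding short-window prediction losses by the chain rule for information appears in [21], and the iteration in Theorem 2.8 is Widman's hole-filling device [23].

Section 2 treats general series, Section 3 locally stationary series, and Section 4 forecasting. Proofs are in Appendix A and auxiliary facts in Appendix B.

**Convention.** We write $\|\cdot\|$ for the $L^2$ norm of a random variable and for the operator norm of a matrix. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$. For an $n\times n$ matrix, $\nu(A)=n^{-1}\operatorname{tr}(A^\top A)^{1/2}$ is the normalized trace norm. A matrix is $b$-banded if $A_{ij}=0$ for $|i-j|>b$. Matrix inequalities refer to the positive semi-definite order, $\mathbf I$ is the identity, and $A+\delta$ means $A+\delta\mathbf I$. We drop the subscript $n$ when possible, and observations with indices outside $[1,n]$ are omitted. Nonnegative numbers $u_i(b)=u_{i,n}(b)$ tend to zero *in the mean*, respectively *uniformly*, if
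$$\lim_{b\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i}u_i(b)=0,\qquad\text{respectively}\qquad \lim_{b\to\infty}\limsup_{n\to\infty}\max_{i}u_i(b)=0 .$$

## 2. Auto-regressive approximations to general non-stationary time series

Let $\{x_{i,n}\}_{i=1}^n$ be a real triangular array with covariance matrix $\Gamma=\Gamma_n$. The following assumption holds throughout.

**Assumption 2.1.** The $x_i$ are centered, $\operatorname{Var}(x_i)\le1$, and $\Gamma_n$ is invertible.

Any common bound on the variances can be scaled to 1, and we leave examples unscaled. The UPDC condition of [8] is $\Gamma_n\ge\kappa\mathbf I$ for some $\kappa>0$ and all $n$. It is assumed only where stated.

Let $\mathcal H_I$ be the span of $\{x_j:j\in I\}$, with orthogonal projection $P_I$, and put $P_k=P_{[1,k]}$. The innovation and the residual of order $b$ are
$$\epsilon_i=x_i-P_{i-1}x_i,\qquad \epsilon_i^b=x_i-P_{[i-b,i-1]}x_i=x_i-\sum_{j=1}^b\phi_{ij}^bx_{i-j}.$$
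Put $\sigma_i=\|\epsilon_i\|$, $\sigma_{i,b}=\|\epsilon_i^b\|$ and $w_i=\epsilon_i/\sigma_i$. The approximating AR($b$) process is driven by the white noise $w_i$:
$$x_i^{(b)}=\sum_{j=1}^b\phi_{ij}^b\,x_{i-j}^{(b)}+\sigma_{i,b}\,w_i. \tag{2.1}$$
We use the Yule–Walker coefficients, whereas [8] truncates those of the full predictor. With this choice $x_i^{(b)}$ always has the same variance as $x_i$ (Lemma A.1). Three errors will be studied:
$$e_i(b)=\|x_i-x_i^{(b)}\|,\qquad a_i(b)=\|\epsilon_i^b-\epsilon_i\|,\qquad m_i(b)=\|P_{i-b}x_i\|. \tag{2.2}$$
Here $a_i(b)^2=\sigma_{i,b}^2-\sigma_i^2$ is the smallest possible value of $\|x_i-\sum_{j=1}^bc_jx_{i-j}-\epsilon_i\|^2$ over all coefficients $c_j$. The number $m_i(b)$ is the error in truncating the moving average expansion of $x_i$ in $w_i,w_{i-1},\dots$ after $b$ terms.

**Definition 2.2.** Put $\ell_i=-\log\sigma_i^2\ge0$. The series is *non-degenerate* if
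$$\chi(M):=\limsup_{n\to\infty}\frac1n\sum_i(\ell_i-M)_+\to0\qquad(M\to\infty). \tag{2.3}$$
It is *regular* if it is non-degenerate and $e_i(b)\to0$ in the mean. It is *uniformly regular* if $\liminf_n\min_i\sigma_i>0$ and $e_i(b)\to0$ uniformly.

### 2.1. A necessary and sufficient condition

An integrable function on the circle is an $L^1$ limit of trigonometric polynomials. The following class is the matrix analogue.

**Definition 2.3.** A sequence $\{A_n\}$ of symmetric $n\times n$ matrices belongs to $\mathcal L^1$ if for every $\varepsilon>0$ there are $b,K<\infty$ and $b$-banded matrices $B_n$ such that $\|B_n\|\le K$ and $\limsup_n\nu(A_n-B_n)\le\varepsilon$.

**Theorem 2.4.** *Under Assumption 2.1 the following are equivalent.*

*(a) The series is regular.*

*(b) The series is non-degenerate, and $a_i(b)\to0$ and $m_i(b)\to0$ in the mean.*

*(c) $\{\Gamma_n\}\in\mathcal L^1$ and $\{\log\Gamma_n\}\in\mathcal L^1$.*

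*(d) $\{\Gamma_n\}\in\mathcal L^1$ and*
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}s_n(\delta)=0,\qquad s_n(\delta):=\frac1n\log\det(\mathbf I+\delta\Gamma_n^{-1}). \tag{2.4}$$

Condition (2.4) says that adding a little independent white noise has little effect on the average logarithmic prediction error.

**Remark 2.5.** For a stationary series, (b) is equivalent to pure non-determinism. Thus (c) reduces to Kolmogorov's condition.

Neither half of (c) can be dropped. Proposition 3.4 gives a series that is not regular although $\{\Gamma_n\}\in\mathcal L^1$. For the other half, take $x_i=\eta_i+\xi_{i\bmod N}$ with independent standard normal variables and $N=\lfloor\sqrt n\rfloor$. Then $\nu(\log\Gamma_n)\to0$, but $m_i(b)^2\ge1/2$ whenever $b\le N<i$.

The theorem places no restriction on how covariances change with time. It therefore also applies to a vector series of fixed dimension, by listing its coordinates one after another.

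Let $T_n(h)$ be the Toeplitz matrix with entries $(2\pi)^{-1}\int_{-\pi}^{\pi} e^{\mathrm i(j-k)\omega}h(\omega)\,d\omega$.

**Corollary 2.6.** *Suppose that $\Gamma_n\ge T_n(h)$ for a spectral density $h$ with $\log h$ integrable; UPDC is the case of constant $h$. Then the series is regular if and only if $m_i(b)\to0$ in the mean.*

For example, let $x_i=G_{i,n}(\dots,\eta_{i-1},\eta_i)$ with i.i.d. inputs, and let $\delta(j,2)$ be the physical dependence measure of [24], maximized over $i$ and $n$. Then $m_i(b)^2\le\sum_{j\ge b}\delta(j,2)^2$. So square summability suffices, and this allows long memory.

### 2.2. Approximation uniformly in time

The next assumption is the non-stationary form of the positive angle condition of Helson and Szegő [14].

**Assumption 2.7.** There are $v>0$ and $C_0<\infty$ such that $\operatorname{Var}(x_i)\ge v$ and
$$\max(\|u\|,\|u'\|)\le C_0\|u+u'\|\quad\text{for all } n,\ k,\ u\in\mathcal H_{[1,k]},\ u'\in\mathcal H_{[k+1,n]}. \tag{2.5}$$

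**Theorem 2.8.** *Under Assumption 2.7 the following are equivalent.*

*(a) The series is uniformly regular.*

*(b) $a_i(b)\to0$ uniformly.*

*(c) $m_i(b)\to0$ uniformly.*

*If $\kappa\mathbf I\le\Gamma_n\le K\mathbf I$ for constants $0<\kappa\le K$, then Assumption 2.7 holds, and (a)–(c) are equivalent to*
$$\sum_{j\ge b}\operatorname{Cov}(x_i,x_{i-j})^2\to0\quad\text{uniformly}. \tag{2.6}$$

Summable polynomial decay makes $\Gamma_n$ bounded. The last statement therefore covers the setting of [8] for every $\tau>1$. The next result shows that regularity and uniform regularity really differ, even under UPDC.

**Proposition 2.9.** *For every $\tau\in(0,1)$ there is a Gaussian UPDC array with $|\Gamma_{ij}|\le C|i-j|^{-\tau}$ for $i\ne j$ and $m_i(b)^2\le Cb^{-\tau}$, such that $a_n(b)^2\ge1/2$ for all large $n$ and all $b\le n/C$. It is regular but not uniformly regular.*

**Example 2.10.** Let $\{y_i\}$ be stationary Gaussian with unit variance and spectral density comparable to $|\omega|^{-2d}$, where $|d|<1/2$. Such a series satisfies (2.5) [14] and is purely non-deterministic. Let $x_i=K_{i,n}(y_i)$ for *arbitrary* functions $K_{i,n}$, centered and with variances in $[v,1]$.

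By the Hermite expansion, $\Gamma$ is the entrywise product of the covariance matrix of $y$ and a positive semi-definite matrix $\sum_sg_sg_s^\top$. Hence
$$\Big\|\sum_ic_ix_i\Big\|^2=\sum_s\Big\|\sum_ic_ig_{s,i}y_i\Big\|^2,$$
so $x$ inherits (2.5). Mehler's formula gives $m_i(b)\le\|\mathbb E(y_0\mid y_j,\ j\le-b)\|\to0$. Thus $x$ is uniformly regular, although it may be nonlinear, have long memory and change abruptly at every step.

We do not have a criterion for uniform regularity of a completely arbitrary array. For locally stationary series, however, no angle condition is needed.

## 3. Auto-regressive approximations to locally stationary time series

We use physical representations as in [25, 5], with only continuity and second moments. Let $\eta_i$ be i.i.d. random elements and $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$.

**Assumption 3.1.** There are centered stationary processes $y_i(t)=G(t,\mathcal F_i)$, $t\in[0,1]$, such that $t\mapsto y_0(t)$ is continuous in $L^2$. Each $x_{i,n}$ is $\mathcal F_i$-measurable, and $\max_i\|x_{i,n}-y_i(i/n)\|\to0$.

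The process $y(t)$ is purely non-deterministic. Normalize its spectral density $f(t,\cdot)$ so that its covariance matrices are $T_n(f(t,\cdot))$. Let $\phi_j^b(t)$ and $\sigma_b^2(t)$ be its prediction coefficients and error variance of order $b$. Kolmogorov's formula for the stationary process $y(t)$ reads
$$\sigma_b^2(t)\downarrow\sigma^2(t):=\exp\Big\{\frac1{2\pi}\int_{-\pi}^{\pi}\log f(t,\omega)\,d\omega\Big\}. \tag{3.1}$$
We measure non-stationarity and memory by
$$\Delta_n(K)^2=\max_i\sum_{j=0}^{K\wedge(i-1)}\|x_{i-j}-y_{i-j}(i/n)\|^2,\qquad \Lambda(K)=\frac1K\sum_{j=1}^K\mu(j)^2,$$
where $\mu(j)=\sup_t\|\mathbb E(y_j(t)\mid\mathcal F_0)\|$. Put
$$r_n(K)=\Delta_n(K)+\Lambda(K)\log\big(e+1/\Lambda(K)\big),$$
the second term being zero if $\Lambda(K)=0$.

For fixed $K$ we have $\Delta_n(K)\to0$. Also $\mu(j)\downarrow0$, by reverse martingale convergence, the zero-one law and Dini's theorem. So $\lim_K\limsup_nr_n(K)=0$ *automatically*.

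**Theorem 3.2.** *Suppose that Assumption 3.1 and UPDC hold. Then the series is uniformly regular. Moreover, there is $C=C(\kappa)$ such that, for all $n$ and $K\ge1$ with $\Delta_n(K)\le1$,*
$$\max_{0\le b<i\le n}\big|\sigma_{i,b}^2-\sigma_b^2(i/n)\big|\le Cr_n(K),\qquad \max_{i>K}\big|\sigma_i^2-\sigma^2(i/n)\big|\le Cr_n(K), \tag{3.2}$$
$$\max_{i>K}\Big\|x_i-\sum_{j=1}^K\phi_j^K(i/n)\,x_{i-j}-\epsilon_i\Big\|^2\le Cr_n(K). \tag{3.3}$$

The first bound in (3.2) holds for all orders $b$ at once. Up to that error, it transfers stationary results on finite-past prediction to the non-stationary series. In (3.3), the Yule–Walker equations show that $\phi_j^K(\cdot)$ is as smooth as the local autocovariances.

We next allow spectral zeros. Put $\mathcal P_k=\mathbb E(\cdot\mid\mathcal F_k)-\mathbb E(\cdot\mid\mathcal F_{k-1})$ and $D_l(t)=\mathcal P_0y_l(t)$. Since $\sum_{l\ge0}\|D_l(t)\|^2=\|y_0(t)\|^2$, the functions
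$$D_{t,h}(z)=\sum_{l\ge0}\mathbb E[D_l(t)h]\,z^l,\qquad h\in L^2,$$
belong to the Hardy space $H^2$. Call $y(t)$ *minimum phase* if these functions are not all zero and have no non-constant common inner factor. For a linear process this says that the transfer function is outer.

**Theorem 3.3.** *Suppose that Assumption 3.1 holds and that $y(t)$ is minimum phase for every $t$. Then the series is uniformly regular, and $\sigma_{i,n}^2\to\sigma^2(t)$ whenever $i\to\infty$ and $i/n\to t$.*

Under Assumption 3.1, $\{\Gamma_n\}\in\mathcal L^1$ always holds (Lemma A.2). So a locally stationary series is regular if and only if (2.4) holds. That condition cannot be read off the local spectral density.

**Proposition 3.4.** *Let $\eta_i$ be i.i.d. standard normal, $\theta(t)=e^{t-1/2}$, and*
$$x_i=\eta_i+\theta(i/n)\eta_{i-1},\qquad x_i'=\theta(i/n)\eta_i+\eta_{i-1}.$$
*Both series have local spectral density $|1+\theta(t)e^{\mathrm i\omega}|^2$, so that $\sigma^2(t)=\max(1,e^{2t-1})$. Their covariances differ by $O(1/n)$.*

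*The series $x'$ is uniformly regular and obeys Kolmogorov's formula. The series $x$ is not regular: if $i/n\to t\in(1/2,1)$, then*
$$\sigma_{i}^2\to1,\qquad\text{whereas}\qquad\liminf\sigma_{i,b}^2\ge e^{2t-1}\quad\text{for every } b=o(n).$$

During the first half of the sample, $x$ reveals its noise with exponentially growing precision. That precision is used up gradually after the root enters the unit disc. The underlying Riccati mechanism is familiar for time-varying systems [13, 6], and is related to the pseudomodes of [22].

**Example 3.5.** Let $\psi_l(d)$ be the coefficients of $(1-z)^{-d}$. Let $d(\cdot)$ be Lipschitz, with values in $(0,1/2)$ and maximum $\bar d$. The long-memory stochastic volatility model for centered log-squared returns is
$$x_i=\sum_{l\ge0}\psi_l(d(i/n))\,\xi_{i-l}+\zeta_i,$$
where $\xi$ and $\zeta$ are independent centered i.i.d. sequences with finite positive variances. The noise $\zeta$ gives UPDC. We have $\Delta_n(K)=O(K^{3/2}/n)$ and $\Lambda(K)=O(K^{2\bar d-1})$. Taking $K\asymp n^{2/(5-4\bar d)}$ makes the bounds in (3.2) and (3.3) of order
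$$n^{-(2-4\bar d)/(5-4\bar d)}\log n .$$
We do not claim that this rate is optimal.

Theorem 3.3 covers time-varying fractional ARIMA filters, including those with $d(t)<0$ or unit moving average roots. With Gaussian inputs it also covers their $L^2$-continuous transformations of Hermite rank one, since $D_{t,\eta_0}$ is then outer.

## 4. Application to forecasting

Suppose that $x_n$ is to be forecast from $x_1,\dots,x_{n-1}$. The asymptotic optimality of the truncated predictor is obtained in [8] for $\tau>3.5$. Theorem 3.2 removes this restriction, and the predictor can be estimated assuming only finite variances.

Let $N\to\infty$ with $N/n\to0$, and put $\hat\gamma(k)=N^{-1}\sum_{i=n-N+k}^{n-1}x_ix_{i-k}$. Let $\hat\phi_j^b$ and $\hat\sigma_b^2$ solve the Yule–Walker equations of order $b$ for $\hat\gamma$.

**Corollary 4.1.** *Under the assumptions of Theorem 3.2, if $b<n$ and $\Delta_n(b)\le1$, then*
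$$\mathbb E\Big(x_n-\sum_{j=1}^b\phi_j^b(1)x_{n-j}\Big)^2\le\sigma_{n}^2+Cr_n(b).$$
*Moreover, for every $\varepsilon>0$,*
$$\lim_{b\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\Big|\sum_{j=1}^b\hat\phi_j^bx_{n-j}-P_{n-1}x_n\Big|+|\hat\sigma_b^2-\sigma_n^2|>\varepsilon\Big)=0.$$

Here $\sigma_n^2$ is the mean squared error of the best linear forecast that knows $\Gamma_n$ and uses the whole past. If $x_i=G(i/n,\mathcal F_i)$ is Lipschitz in $L^2$, then $r_n(b)\to0$ for every $b\to\infty$ with $b=o(n^{2/3})$, however long the memory.

## Appendix A. Technical proofs

Write $x=Lw$, where $L$ is the lower triangular Cholesky factor of $\Gamma$. Put $d_i(b)=\log(\sigma_{i,b}^2/\sigma_i^2)$. Since variances are at most 1,
$$a_i(b)^2\le d_i(b)\le a_i(b)^2/\sigma_i^2. \tag{A.1}$$
We use repeatedly that the determinant of a covariance matrix is the product of the successive prediction error variances.

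### A.1. Proofs of the results of Section 2

We first compare $x^{(b)}$ with $x$. The two processes have the same covariances on short windows, which forces their Cholesky factors to be close.

**Lemma A.1.** *We have $\operatorname{Cov}(x_i^{(b)},x_j^{(b)})=\Gamma_{ij}$ for $|i-j|\le b$. Moreover, for $1\le k\le b$,*
$$a_i(b)^2\le2e_i(b),\qquad e_i(b)^2\le4m_i(k)^2+6\sum_{j=i-k+1}^id_j(b-k). \tag{A.2}$$

*Proof.* By induction on $i$, the vector $(x^{(b)}_{i-b},\dots,x^{(b)}_{i-1},\sigma_{i,b}w_i)$ has the same covariance matrix as $(x_{i-b},\dots,x_{i-1},\epsilon_i^b)$. Applying (2.1) completes the induction and proves the first claim.

Next, $x^{(b)}=\tilde Lw$, where $\tilde L$ is lower triangular with diagonal entries $\sigma_{j,b}$. In particular, $x$ and $x^{(b)}$ generate the same spaces $\mathcal H_{[1,k]}$. Also $\langle x_i^{(b)}-x_i,w_i\rangle=\sigma_{i,b}-\sigma_i$, which gives the first inequality.

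For the second, let $I=[i-k+1,i]$ and $\beta=\sum_{j\in I}d_j(b-k)$. The matrices $S=L_{II}L_{II}^\top$ and $\tilde S=\tilde L_{II}\tilde L_{II}^\top$ are the residual covariances of $x_I$ and $x_I^{(b)}$ after projection on $\mathcal H_{[1,i-k]}$. Let $R$ be the residual covariance of $x_I$ after projection on $x_{i-b},\dots,x_{i-k}$ only. By the first claim, $R$ is also the corresponding matrix for $x^{(b)}$. Therefore $S\le R$, $\tilde S\le R$, and
$$\det\tilde S\ge\det S=\prod_{j\in I}\sigma_j^2,\qquad \det R=\prod_{j\in I}\sigma^2_{j,\,j-i+b}\le e^\beta\det S.$$

Let $R=FF^\top$ be the Cholesky factorization. Let $U$ be either $F^{-1}L_{II}$ or $F^{-1}\tilde L_{II}$. Then $U$ is a lower triangular contraction with positive diagonal, and $\prod_jU_{jj}^2\ge e^{-\beta}$. Hence
$$\|U-\mathbf I\|_F^2\le2\sum_j(1-U_{jj})\le\beta,\qquad UU^\top\ge e^{-\beta}\mathbf I.$$
The last row of $F$ has norm at most 1. So the last rows of $L_{II}$ and $\tilde L_{II}$ are both within $\sqrt\beta$ of it, and
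$$\|(1-P_{i-k})(x_i-x_i^{(b)})\|^2\le4\beta.$$
Also $\tilde S_{ii}\ge e^{-\beta}R_{ii}\ge S_{ii}-\beta$. Since $x_i$ and $x_i^{(b)}$ have equal variances, this gives $\|P_{i-k}x_i^{(b)}\|^2\le m_i(k)^2+\beta$. Thus
$$e_i(b)^2\le4\beta+2m_i(k)^2+2\{m_i(k)^2+\beta\}.\qquad\square$$

The proof of Theorem 2.4 turns on one quantity, the information lost by cutting the sample into blocks. Partition $[1,n]$ into consecutive blocks $I$ of length $N$, the last possibly shorter. Let $\Pi_N\Gamma$ be the corresponding block diagonal part of $\Gamma$, with blocks $\Gamma_I$. If $p(i)<N$ is the number of predecessors of $i$ in its block, then
$$g_N:=\frac1n\big(\log\det\Pi_N\Gamma-\log\det\Gamma\big)=\frac1n\sum_id_i(p(i)). \tag{A.3}$$

**Proof of Theorem 2.4.**

*(c) implies (d).* Let $\lambda_k$ be the eigenvalues of $\Gamma$. By Lemma B.1,
$$s_n(\delta)\le\delta e^M+\frac1n\sum_k(|\log\lambda_k|-M)_+.$$
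Let $n\to\infty$, then $\delta\to0$, then $M\to\infty$, and apply Lemma B.3 to $\log\Gamma_n$.

*(d) implies (b).* The successive prediction error variances for the covariance matrix $\Gamma+\delta$ are at least $\max(\sigma_i^2,\delta)$. Hence $ns_n(\delta)\ge\sum_i(\ell_i-\log(1/\delta))_+$, which gives (2.3).

By Lemma B.2(ii),
$$\log\det\Pi_N\Gamma\le\log\det(\Pi_N\Gamma+\delta)\le\log\det(\Gamma+\delta)+n\,\nu(\Gamma-\Pi_N\Gamma)/\delta.$$
Thus $g_N\le s_n(\delta)+\nu(\Gamma-\Pi_N\Gamma)/\delta$. Lemma B.3 and (2.4) give
$$\lim_{N\to\infty}\limsup_{n\to\infty}g_N=0. \tag{A.4}$$
By (A.1) and (A.3), $n^{-1}\sum_ia_i(N)^2\le g_N$. So $a_i(b)\to0$ in the mean.

For a block $I$, let $C_I$ be the covariance matrix of the projection of $x_I$ on all earlier observations. Put $W_I=\Gamma_I^{-1/2}C_I\Gamma_I^{-1/2}$. Then $0\le W_I\le\mathbf I$ and $\det(\Gamma_I-C_I)=\prod_{i\in I}\sigma_i^2$. Consequently
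$$\sum_I\operatorname{tr}W_I\le-\sum_I\log\det(\mathbf I-W_I)=ng_N.$$
For any $M>0$,
$$\sum_{i\in I}m_i(N)^2\le\operatorname{tr}C_I=\operatorname{tr}(\Gamma_IW_I)\le M\operatorname{tr}W_I+\operatorname{tr}(\Gamma_I-M)_+.$$
Summing over $I$ and using Lemma B.2(i), we obtain
$$\frac1n\sum_im_i(N)^2\le Mg_N+\frac1n\operatorname{tr}(\Gamma-M)_+.$$
Let $n\to\infty$, then $N\to\infty$, then $M\to\infty$. By (A.4) and Lemma B.3, $m_i(b)\to0$ in the mean.

*(b) implies (c).* Let $L_b$ retain the entries $L_{ij}$ with $0\le i-j<b$, and put $B=L_bL_b^\top$. The entries of $L$ are at most 1 in absolute value. So $B$ is $b$-banded and $0\le B\le b^2\mathbf I$. Since $\|L-L_b\|_F^2=\sum_im_i(b)^2$ and $\|L_b\|_F^2\le\|L\|_F^2\le n$,
$$\nu(\Gamma-B)\le2\Big(\frac1n\sum_im_i(b)^2\Big)^{1/2}. \tag{A.5}$$
Hence $\{\Gamma_n\}\in\mathcal L^1$. This step used only that $m_i(b)\to0$ in the mean.

By Lemma B.1,
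$$d_i(b)=\log\big(1+a_i(b)^2e^{\ell_i}\big)\le e^Ma_i(b)^2+(\ell_i-M)_+ .$$
It follows that
$$d_i(b)\to0\quad\text{in the mean}. \tag{A.6}$$
In (A.3), bound $d_i(p(i))$ by $d_i(b)$ if $p(i)\ge b$, and by $\ell_i$ otherwise. This gives
$$\limsup_ng_N\le\limsup_n\frac1n\sum_id_i(b)+\frac{Mb}{N}+\chi(M),$$
so (A.4) holds.

The eigenvalues of $\Gamma_I$ are at most $N$, and their product is at least $\exp(-\sum_{i\in I}\ell_i)$. Each is therefore at least $N^{-N}\exp(-\sum_{i\in I}\ell_i)$. Using $\det(\Gamma+\delta)\le\det(\Pi_N\Gamma+\delta)$, and then Lemma B.1 with threshold $NM$, we get
$$s_n(\delta)\le g_N+\frac1n\sum_I\log\det(\mathbf I+\delta\Gamma_I^{-1})\le g_N+\delta N^Ne^{NM}+\frac Nn\sum_i(\ell_i-M)_+.$$
Let $n\to\infty$, $\delta\to0$, $M\to\infty$ and $N\to\infty$, in this order. This proves (2.4).

Finally, by Lemma B.2(iii),
$$\nu\big(\log\Gamma-\log(B+\delta)\big)\le s_n(\delta)+\nu(\Gamma-B)/\delta.$$
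The upper limit of the right side is made small by choosing first $\delta$ and then $b$. Approximate $\log(\lambda+\delta)$ uniformly on $[0,b^2]$ by a polynomial. That polynomial in $B$ is banded and bounded, uniformly in $n$. Thus $\{\log\Gamma_n\}\in\mathcal L^1$.

*(b) implies (a).* Average the second inequality of (A.2) over $i$ and use (A.6). Let $n\to\infty$, then $b\to\infty$, then $k\to\infty$.

*(a) implies (b).* By (A.2), $a_i(b)\to0$ in the mean. To treat $m_i$, we show that $x^{(b)}$ forgets its past for each fixed $b\ge1$.

Let $\mathcal V_k$ be the span of $x^{(b)}_{k-b+1},\dots,x^{(b)}_k$, where $k\ge b$. By (2.1), $P_{k-b}$ maps $\mathcal V_k$ into $\mathcal V_{k-b}$. Let $\rho_k$ be the norm of this map. Then $\rho_k^2=\|W\|$, where $W$ is defined like $W_I$ above, for the process $x^{(b)}$ and $I=[k-b+1,k]$. Since $\det\Gamma_I\le1$,
$$1-\rho_k^2\ge\det(\mathbf I-W)=\frac{\prod_{j\in I}\sigma_{j,b}^2}{\det\Gamma_I}\ge\exp\Big(-\sum_{j\in I}\ell_j\Big).$$
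For $i>qb$, iterate this $q$ times and apply Jensen's inequality:
$$\|P_{i-qb}x_i^{(b)}\|^2\le\prod_{l=0}^{q-1}\rho_{i-lb}^2\le\exp(-qe^{-Z_i}),\qquad Z_i=\frac1q\sum_{j=i-qb+1}^i\ell_j.$$
For $i\le qb$ the projection is zero. By (2.3), $\bar\ell=\limsup_nn^{-1}\sum_i\ell_i$ is finite. Markov's inequality therefore gives
$$\limsup_n\frac1n\sum_i\|P_{i-qb}x_i^{(b)}\|^2\le\frac{b\bar\ell}{M}+\exp(-qe^{-M}).$$
This tends to zero as $q\to\infty$ and then $M\to\infty$. Now $m_i(qb)\le e_i(b)+\|P_{i-qb}x_i^{(b)}\|$, and $m_i(\cdot)$ is nonincreasing. Letting $b\to\infty$ last completes the proof. $\square$

**Proof of Corollary 2.6.** Szegő's limit theorem states that $n^{-1}\log\det T_n(h)\to(2\pi)^{-1}\int\log h$ for integrable $h\ge0$ [3]. By monotonicity of eigenvalues,
$$\limsup_ns_n(\delta)\le\frac1{2\pi}\int\log(1+\delta/h).$$
The right side tends to zero with $\delta$, by dominated convergence. So (2.4) holds. Apply (A.5) and Theorem 2.4. $\square$

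For Theorem 2.8 we show that a sufficient increase of the order reduces either error by a fixed factor, up to a term controlled by the other error.

**Proof of Theorem 2.8.** Let $Q_k$ be the projection on $\mathcal H_{[1,k]}$ along $\mathcal H_{[k+1,n]}$, so that $\|Q_k\|\le C_0$. If $u=\sum c_jx_j$, then $c_jx_j=(Q_j-Q_{j-1})u$. Hence $|c_j|\le2C_0v^{-1/2}\|u\|$. Also $\sigma_i\ge v^{1/2}/C_0$, by (2.5).

Put $\vartheta=2C_0^2/(1+2C_0^2)<1$. For $0\le X\le Y$ and $\beta\geq0$,
$$X\le C_0\big\{(Y^2-X^2)^{1/2}+\beta\big\}\quad\Longrightarrow\quad X^2\le\vartheta(Y^2+\beta^2). \tag{A.7}$$

*(c) implies (b).* Let $B>b$ and $u=\epsilon_i^B-\epsilon_i\in\mathcal H_{[1,i-1]}$. Since $\epsilon_i^B$ is orthogonal to $\mathcal H_{[i-B,i-1]}$,
$$a_i(B)^2=\langle\epsilon_i^B,u\rangle=\langle\epsilon_i^B,Q_{i-B-1}u\rangle\le C_0\,a_i(B)\big\{\|\epsilon_i^B-\epsilon_i^b\|+\|P_{i-B-1}\epsilon_i^b\|\big\}.$$
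The first norm in braces equals $\{a_i(b)^2-a_i(B)^2\}^{1/2}$. By the coefficient bound, the second is at most
$$\beta=2C_0v^{-1/2}(b+1)\max_jm_j(B-b).$$
By (A.7), $a_i(B)^2\le\vartheta\{a_i(b)^2+\beta^2\}$. Take the maximum over $i$ and let $n\to\infty$, $B\to\infty$ and $b\to\infty$, in this order. The finite number $a_*=\lim_b\limsup_n\max_ia_i(b)$ then satisfies $a_*^2\le\vartheta a_*^2$. Hence $a_*=0$.

*(b) implies (c).* Let $B=k+b$ and
$$u=x_i-P_{i-k}x_i=\sum_{j=i-k+1}^iL_{ij}\epsilon_j/\sigma_j.$$
For these $j$ we have $Q_{i-B}\epsilon_j^b=0$. Therefore $\|Q_{i-B}u\|\le C_0\beta$, with $\beta=kC_0v^{-1/2}\max_ja_j(b)$. Apply $Q_{i-B}$ to the identity
$$P_{i-B}x_i=x_i-u-(P_{i-k}-P_{i-B})x_i.$$
Since $Q_{i-B}x_i=0$, we obtain
$$m_i(B)\le C_0\big\{(m_i(k)^2-m_i(B)^2)^{1/2}+\beta\big\}.$$
Use (A.7) as before, letting $n\to\infty$, $b\to\infty$ and $k\to\infty$.

By (A.1) and (A.2), (b) and (c) together imply (a), and (a) implies (b).

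If $\kappa\mathbf I\le\Gamma\le K\mathbf I$, then (2.5) holds with $C_0^2=K/\kappa$. With $\gamma=(\Gamma_{ij})_{j\le i-b}$, the quantity $m_i(b)^2=\gamma^\top\Gamma_{[1,i-b]}^{-1}\gamma$ lies between $|\gamma|^2/K$ and $|\gamma|^2/\kappa$. So (c) is equivalent to (2.6). $\square$

**Proof of Proposition 2.9.** Choose an integer $R>8$ with $8/R\le R^{-\tau}$, and put $\alpha_k^2=8(8/R)^k$. For large $n$, let $K$ be maximal with $\sum_{k=0}^KR^k\le n-1$. Going backward from time $n-1$, lay out consecutive blocks $I_0,\dots,I_K$ of lengths $1,R,\dots,R^K$. With independent standard normal $\eta_j$ and $\xi_k$, define
$$x_n=\eta_n+\xi_0,\qquad x_j=\eta_j+\alpha_k(\xi_k-2\xi_{k+1})\ \ (j\in I_k,\ k<K),\qquad x_j=\eta_j+\alpha_K\xi_K\ \ (j\in I_K).$$
Put $x_j=\eta_j$ otherwise. The variances are bounded and $\Gamma\ge\mathbf I$.

An observation in $I_k$ is independent of all observations more than $2R^{k+1}$ steps earlier. Its signal part has variance at most $40R^{-k\tau}$. The observation $x_n$ is correlated only with $x_{n-1}$. These facts give the bounds on $\Gamma_{ij}$ and $m_i(b)$. The array is regular by Corollary 2.6.

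Let $\bar x_k$ be the average over $I_k$. By telescoping, $\sum_{k\le K}2^k\bar x_k/\alpha_k$ equals $\xi_0$ plus a noise of variance $\sum_k4^k/(R^k\alpha_k^2)\le1/4$. Thus $\sigma_n^2\le5/4$.

If $b\le n/(2R^2)$, the window $[n-b,n-1]$ misses $I_K$. It is then orthogonal to $\eta_n$ and to $\zeta=\sum_{k\le K}2^{-k}\xi_k$. Hence
$$\sigma_{n,b}^2\ge1+\langle\xi_0,\zeta\rangle^2/\|\zeta\|^2\ge7/4.\qquad\square$$

### A.2. Proofs of the results of Sections 3 and 4

A fixed local filter always gives an upper bound on the prediction error. The work lies in showing that a very long filter cannot do better.

**Lemma A.2.** *Under Assumption 3.1, $m_i(b)\to0$ uniformly and $\{\Gamma_n\}\in\mathcal L^1$. Suppose also that $\liminf_n\min_i\sigma_i>0$, and that $\liminf\sigma_i\ge\sigma(t)$ along every sequence with $i\to\infty$ and $i/n\to t$. Then $\sigma_i\to\sigma(t)$ along these sequences, and the series is uniformly regular.*

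*Proof.* We have $m_i(b)\le\|\mathbb E(x_i\mid\mathcal F_{i-b})\|\le\mu(b)+\Delta_n(0)$. With (A.5), this gives the first claim.

Along a sequence as in the statement, applying the fixed filter $\phi^k(t)$ to $x$ gives $\limsup\sigma_{i,k}\le\sigma_k(t)$ for every $k$. Hence $\limsup\sigma_{i,b}\le\sigma(t)$ whenever $b\to\infty$. With the assumed lower bound, this yields $\sigma_i\to\sigma(t)$ and $a_i(b)\to0$.

If $a_i(b)$ did not tend to zero uniformly, there would be a sequence of triples $(n,i,b)$ with $b\to\infty$ and $a_i(b)\ge\varepsilon>0$. Necessarily $i>b$. A subsequence on which $i/n$ converges gives a contradiction. Now apply (A.1) and (A.2). $\square$

To prove Theorem 3.2, we condition away the inputs more than $K$ steps old. What remains of the optimal filter acts on an almost stationary stretch, where a determinant gives the lower bound.

**Proof of Theorem 3.2.** Passing to the limit on windows of fixed length shows that every covariance matrix of $y(t)$ is at least $\kappa\mathbf I$, and that $\|y_0(t)\|\le1$. So a linear combination of the $x_j$, or of the $y_j(t)$, with norm at most 1 has coefficient vector of norm at most $\kappa^{-1/2}$. Fix $i$. Write $t=i/n$, $y_j=y_j(t)$, $\Delta=\Delta_n(K)$ and $\Lambda=\Lambda(K)$. Let $\Sigma$ be the covariance matrix of $(y_1,\dots,y_K)$.

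*Step 1.* Let $b\le K$ and $b<i$. Apply the optimal order $b$ filter of each process to the other. The Cauchy–Schwarz inequality gives
$$|\sigma_{i,b}-\sigma_b(t)|\le\kappa^{-1/2}\Delta. \tag{A.8}$$

*Step 2.* Let $C'$ be the covariance matrix of the projection of $(y_1,\dots,y_K)$ on the closed span of $\{y_j:j\le0\}$. Then $\Sigma-C'\ge\kappa\mathbf I$ and $\operatorname{tr}C'\le K\Lambda$. Moreover, $\det\Sigma\ge\sigma_K^{2K}(t)$ and $\det(\Sigma-C')=\sigma^{2K}(t)$. By Lemma B.2(ii),
$$0\le\sigma_K^2(t)-\sigma^2(t)\le\log\frac{\sigma_K^2(t)}{\sigma^2(t)}\le\frac\Lambda\kappa. \tag{A.9}$$

*Step 3.* Let $i>K$, and write $\epsilon_i=\sum_{j\ge0}c_jx_{i-j}$. Then $c_0=1$ and $|c|^2\le1/\kappa$. The contraction $1-\mathbb E(\cdot\mid\mathcal F_{i-K})$ annihilates the terms with $j\ge K$. Replacing $x_{i-j}$ by $y_{i-j}$ in the others and using stationarity, we get
$$\sigma_i\ge q-\kappa^{-1/2}\Delta,\qquad q=\|u_K-\mathbb E(u_K\mid\mathcal F_0)\|,\qquad u_l=\sum_{j=0}^{K-1}c_jy_{l-j}. \tag{A.10}$$

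Let $S$ be the covariance matrix of $\tilde y_l=y_l-\mathbb E(y_l\mid\mathcal F_0)$, $1\le l\le K$. Let $A$ be the lower triangular Toeplitz matrix with entries $c_{l-j}$, so that $\det A=1$. We have $(A\tilde y)_l=u_l-\mathbb E(u_l\mid\mathcal F_0)$. By stationarity, its variance is nondecreasing in $l$, and hence at most $q^2$. Hadamard's inequality gives, for $\delta>0$,
$$\det(S+\delta)=\det\big(A(S+\delta)A^\top\big)\le(q^2+\delta/\kappa)^K. \tag{A.11}$$

The matrix $C''=\Sigma-S$ is positive semi-definite, with trace at most $K\Lambda$. For $0\le s\le1$ we have $S+sC''\ge s\Sigma\ge s\kappa\mathbf I$. Therefore
$$\log\frac{\det(\Sigma+\delta)}{\det(S+\delta)}=\int_0^1\operatorname{tr}\big\{C''(S+sC''+\delta)^{-1}\big\}\,ds\le\frac{K\Lambda}{\kappa}\log\Big(1+\frac\kappa\delta\Big). \tag{A.12}$$
Since $\det(\Sigma+\delta)\ge\sigma^{2K}(t)$ and $\sigma^2(t)\le1$, (A.11) and (A.12) yield
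$$q^2+\frac\delta\kappa\ge\sigma^2(t)-\frac\Lambda\kappa\log\Big(1+\frac\kappa\delta\Big).$$
Take $\delta=\Lambda$, or let $\delta\downarrow0$ if $\Lambda=0$. With (A.10) and $\Delta\le1$, we obtain
$$\sigma_i^2\ge\sigma^2(t)-Cr_n(K). \tag{A.13}$$

*Step 4.* For $b\le K$, the first bound in (3.2) follows from (A.8). For $K\le b<i$, (A.8), (A.9) and (A.13) give
$$\sigma^2(t)-Cr_n(K)\le\sigma_i^2\le\sigma_{i,b}^2\le\sigma_{i,K}^2\le\sigma^2(t)+Cr_n(K).$$
By (A.9), $\sigma_b^2(t)$ lies in the same interval. This proves (3.2).

Let $z=x_i-\sum_{j\le K}\phi_j^K(t)x_{i-j}$. As in Step 1, $\|z\|\le\sigma_K(t)+\kappa^{-1/2}\Delta$. Since $\|z-\epsilon_i\|^2=\|z\|^2-\sigma_i^2$, (3.3) follows from (A.9) and (A.13).

Finally, $a_i(K)=0$ for $i\le K$, and $a_i(K)^2\le Cr_n(K)$ for $i>K$. Uniform regularity follows from $\sigma_i^2\ge\kappa$, (A.1), (A.2) and the first claim of Lemma A.2. $\square$

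Without UPDC, the optimal filters need not be bounded in $\ell^2$. We take their coefficientwise limit and use the minimum phase condition to rule out poles and singular factors.

**Proof of Theorem 3.3.** We have $D_0(t)\ne0$, since otherwise $z$ would divide every $D_{t,h}$. By continuity,
$$\sigma_i\ge\|\mathcal P_ix_i\|\ge\min_t\|D_0(t)\|-\Delta_n(0), \tag{A.14}$$
which is bounded away from zero for large $n$. By Lemma A.2, it remains to prove $\liminf\sigma_i\ge\sigma(t)$ when $i\to\infty$ and $i/n\to t$. Passing to a subsequence, we may assume that $\sigma_i$ converges.

Write $\epsilon_i=\sum_jc_j^{(n)}x_{i-j}$, with $c_0^{(n)}=1$. Since $x_j$ is $\mathcal F_j$-measurable,
$$\mathcal P_{i-k}\epsilon_i=\sum_{j=0}^kc_j^{(n)}\mathcal P_{i-k}x_{i-j}.$$
The left side has norm at most 1. By (A.14) and induction on $k$, each sequence $c_k^{(n)}$ is bounded. Pass to a further subsequence on which $c_k^{(n)}\to c_k$ for all $k$. Orthogonality of the $\mathcal P_k$, stationarity and Fatou's lemma give
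$$\sum_{k\ge0}\Big\|\sum_{j=0}^kc_jD_{k-j}(t)\Big\|^2\le\lim\sigma_i^2. \tag{A.15}$$

Consequently the formal series $c(z)=\sum c_jz^j$ satisfies $cD_{t,h}=F_h\in H^2$ for every $h$. Choosing $h$ with $D_{t,h}(0)\ne0$ shows that $c$ is the Taylor series of a quotient of $H^2$ functions. By canonical factorization [9], $c=O\,\Theta_1/\Theta_2$, where $O$ is outer and $\Theta_1,\Theta_2$ are inner with no common factor.

The identity $\Theta_2F_h=O\,\Theta_1D_{t,h}$ shows that $\Theta_2$ divides the inner factor of every nonzero $D_{t,h}$. So $\Theta_2$ is constant, and
$$\frac1{2\pi}\int\log|c(e^{\mathrm i\omega})|\,d\omega=\log|O(0)|\ge\log|c(0)|=0.$$

Let $\{h_s\}$ be an orthonormal basis of the closed span of the $D_l(t)$. Since $\operatorname{Cov}(y_0(t),y_k(t))=\sum_l\mathbb E[D_l(t)D_{l+k}(t)]$ for $k\geq0$, we have $f(t,\omega)=\sum_s|D_{t,h_s}(e^{\mathrm i\omega})|^2$. By Parseval's identity and Jensen's inequality, the left side of (A.15) equals
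$$\frac1{2\pi}\int|c|^2f(t,\cdot)\ \ge\ \exp\Big\{\frac1{2\pi}\int\log\big(|c|^2f(t,\cdot)\big)\Big\}\ \ge\ \sigma^2(t).\qquad\square$$

**Proof of Proposition 3.4.** The statements on the local spectral density and the covariances are immediate.

Consider $z_j=\eta_j+\theta_j\eta_{j-1}$, observed from time $k$ on. Let $1/J_j$ be the conditional variance of $\eta_j$ given $z_k,\dots,z_j$, with $J_{k-1}=1$. Gaussian conditioning gives
$$\operatorname{Var}(z_j\mid z_k,\dots,z_{j-1})=1+\theta_j^2/J_{j-1},\qquad J_j=1+J_{j-1}/\theta_j^2. \tag{A.16}$$
If $\theta_l\ge\underline\theta>1$ for $k\le l\le j$, then induction gives $J_j\le(1-\underline\theta^{-2})^{-1}$.

For $x$, take $\theta_j=\theta(j/n)$ and $i/n\to t\in(1/2,1)$. With $k=1$,
$$J_{i-1}\ge\prod_{l<i}\theta_l^{-2}=\exp\{n(t-t^2)+o(n)\}.$$
Hence $\sigma_i^2\to1$. With $k=i-b$ and $b=o(n)$,
$$\sigma_{i,b}^2\ge1+\theta_i^2(1-\theta_{i-b}^{-2})\to e^{2t-1}.$$
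By Fatou's lemma, $a_i(b)$ does not tend to zero in the mean. So $x$ is not regular.

For $x'$, clearly $\sigma_i^2\ge\theta(i/n)^2$. If $i<n/2$, apply (A.16) to $z_j=x_j'/\theta(j/n)$. Its coefficients $1/\theta(j/n)$, $j\le i$, are at least $1/\theta(i/n)>1$, and we obtain $\sigma_i^2\ge1$. Thus $\sigma_i^2\ge\sigma^2(i/n)$ for all $i$, and Lemma A.2 applies. $\square$

**Proof of Corollary 4.1.** The first claim is (3.3) with $i=n$.

For fixed $k$, replacing $x_i$ by $y_i(1)$ changes $\hat\gamma(k)$ by $o(1)$ in $L^1$, by the Cauchy–Schwarz inequality. The $L^1$ ergodic theorem then gives $\hat\gamma(k)\to\operatorname{Cov}(y_0(1),y_k(1))$ in probability. The limiting Toeplitz matrices are invertible. So, for fixed $b$, $\hat\phi_j^b\to\phi_j^b(1)$ and $\hat\sigma_b^2\to\sigma_b^2(1)$ in probability. The second claim now follows from (3.2), (3.3), (A.9) and $\lim_b\limsup_nr_n(b)=0$. $\square$

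## Appendix B. Some auxiliary lemmas

**Lemma B.1.** *For $u\ge0$ and real $\ell,M$, we have $\log(1+ue^\ell)\le ue^M+(\ell-M)_+$.*

*Proof.* Take logarithms in $1+ue^\ell\le(1+ue^M)e^{(\ell-M)_+}$. $\square$

The next facts are standard; see [2].

**Lemma B.2.**

*(i) The map $\Pi_N$ is a contraction for $\nu$ and for the operator norm. If $A$ is symmetric and $\varphi$ is convex, then $\operatorname{tr}\varphi(\Pi_NA)\le\operatorname{tr}\varphi(A)$. In particular, $\det A\le\det\Pi_NA$ for positive definite $A$.*

*(ii) For positive definite $X$ and $Y$, $\log\det Y\le\log\det X+\operatorname{tr}\{X^{-1}(Y-X)\}$.*

*(iii) If $X,Y\ge\delta\mathbf I$, then $\nu(\log X-\log Y)\le\nu(X-Y)/\delta$.*

Part (i) holds because $\Pi_NA$ is an average of orthogonal conjugates of $A$. Part (ii) is the concavity of $\log\det$. Part (iii) follows from
$$\log X-\log Y=\int_0^\infty(Y+s)^{-1}(X-Y)(X+s)^{-1}\,ds.$$

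**Lemma B.3.** *If $\{A_n\}\in\mathcal L^1$ and $A_n$ has eigenvalues $\lambda_k$, then*
$$\lim_{M\to\infty}\limsup_n\frac1n\sum_k(|\lambda_k|-M)_+=0,\qquad\lim_{N\to\infty}\limsup_n\nu(A_n-\Pi_NA_n)=0.$$

*Proof.* Let $B_n$, $b$, $K$ and $\varepsilon$ be as in Definition 2.3, and let $v_k$ be orthonormal eigenvectors of $A_n$. Then
$$\sum_k(|\lambda_k|-K)_+\le\sum_k|v_k^\top(A_n-B_n)v_k|\le n\,\nu(A_n-B_n),$$
which gives the first limit. The matrix $B_n-\Pi_NB_n$ has at most $2bn/N$ nonzero rows and norm at most $2K$. Hence $\limsup_n\nu(A_n-\Pi_NA_n)\le2\varepsilon+4bK/N$, which gives the second. $\square$
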